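\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
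\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Finiteness for the Arakelov equality]{The Arakelov equality in higher dimension:\\ bicanonical forms, periods and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 14D07, 14J10, 32G15}
\keywords{Arakelov equality, Teichm\"uller curve, trace field, Ax--Schanuel theorem}

\begin{document}
\begin{abstract}
We study semistable families of $n$-folds over a curve whose pluricanonical direct images reach the Arakelov bound. For $n=1$ these are the families over Teichm\"uller curves. In every dimension, we show that a family which approaches the bound asymptotically attains it on a bicanonical line. Our main result is a finiteness theorem. In the moduli space of $n$-folds of general type of given volume, only finitely many curves attaining the bound have a Fuchsian group with more than two unbounded Galois conjugates. In particular, only finitely many have a cusp and an invariant trace field of degree at least three. This extends the theorem of Eskin, Filip and Wright on Teichm\"uller curves to all fibre dimensions, and the number two is optimal for each $n$. We also show that every infinite collection of such curves gives rise to a variation of Hodge structure of Shimura type on its Zariski closure.
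\end{abstract}
\maketitle

\section{Introduction}
All varieties are complex. We consider a projective semistable family $f:X\to B$ of connected $n$-folds, $n\ge1$, where $X$ is smooth and $B$ is a smooth projective curve. Write $D$ for the reduced divisor over which $f$ fails to be smooth, and set
\[
 U=B\setminus D,\qquad \Omega=\Omega^1_B(\log D),\qquad d=\deg\Omega,\qquad
 E_\nu=f_*\omega_{X/B}^{\otimes\nu}.
\]
We assume $d>0$. The Arakelov inequality \cite{VZ06,LYZ22} bounds the largest slope of a subsheaf of $E_\nu$:
\begin{equation}\label{eq:arakelov}
 \mu_{\max}(E_\nu)\le\frac{n\nu}2d .
\end{equation}

The equality case is well understood in two situations. For abelian varieties it leads to Shimura curves, by Viehweg and Zuo \cite{VZ04}. For curves of genus at least two it leads to Teichm\"uller curves, by M\"oller \cite{Mol06a} when $\nu=1$ and by Hu, L\"u and Zuo \cite[Theorem~B]{HLZ} for all $\nu$. In arbitrary dimension, \cite[Theorem~A]{HLZ} states that
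\begin{equation}\label{eq:strict}
 \mu(E)<\frac{n\nu}{2}d\qquad\text{for every subsheaf $E\subseteq E_\nu$ of rank at least two.}
\end{equation}
Families with a line of maximal degree are therefore the higher-dimensional counterparts of Teichm\"uller curves. This paper asks how many of them there are, and where they lie in moduli.

The first result reduces the question to a single exponent. It needs no hypothesis on the Kodaira dimension of the fibres.

\begin{maintheorem}[Asymptotic equality]\label{thm:A}
The following conditions are equivalent.
\begin{enumerate}
\item $\sup_{\nu\ge1}\mu_{\max}(E_\nu)/\nu=nd/2$.
\item Equality holds in \eqref{eq:arakelov} for some $\nu\ge1$.
\item There is a nonzero map $q:\Omega^{\otimes n}\to E_2$.
\end{enumerate}
\end{maintheorem}

We call $f$ \textbf{extremal} if these conditions hold. The map $q$ is then unique up to a scalar, by \eqref{eq:strict}. Every other family has a gap in \eqref{eq:arakelov} which grows linearly with $\nu$. For families of curves, that gap was obtained from Teichm\"uller theory in \cite[Theorem~3.5]{HLZ}.

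\medskip

Let $\Gamma\subset\mathrm{PSL}_2(\RR)$ uniformize $U$, and let $k_\Gamma=\QQ(\tr\gamma^2:\gamma\in\Gamma)$ be its invariant trace field. When $f$ is extremal, this is a number field and the traces are algebraic integers (Lemma~\ref{lem:monodromy}). Put
\[
 r(f)=\#\bigl\{\sigma:k_\Gamma\hookrightarrow\CC\ \bigm|\ \{\sigma(\tr\gamma^2):\gamma\in\Gamma\}\text{ is unbounded}\bigr\}.
\]
By Takeuchi's criterion \cite{Tak75}, $r(f)=1$ exactly when $\Gamma$ is arithmetic. If $f$ has a singular fibre, then $r(f)=[k_\Gamma:\QQ]$.

Finiteness of Teichm\"uller curves with large trace field was proved in special cases by several authors, see \cite{MW15,BHM16}. Eskin, Filip and Wright showed that in each genus only finitely many have a trace field of degree greater than two \cite{EFW18}. Baldi and Urbanik gave a second proof by functional transcendence \cite{BU}. Both proofs rest on the structure of orbit closures for the action of $\mathrm{GL}_2^+(\RR)$ on translation surfaces. No such action is available for $n\ge2$, but the finiteness persists.

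Let $M_{n,v}$ be the moduli space of canonical models of dimension $n$ and volume $v$ \cite{HMX18,Kol23}. Let $Q_{n,v}$ be the moduli space of pairs $(Y,[q])$ with $Y\in M_{n,v}$ and $0\ne q\in H^0(Y,2K_Y)$. An extremal family whose general fibre is of general type with volume $v$ determines a curve in $Q_{n,v}$. We call it, and also its image in $M_{n,v}$, an \textbf{extremal curve}.

\begin{maintheorem}[Finiteness]\label{thm:B}
For all $n\ge1$ and $v>0$, only finitely many extremal curves in $Q_{n,v}$, and hence in $M_{n,v}$, come from families with $r(f)\ge3$.
\end{maintheorem}

\begin{remark}
No bound is imposed on the genus of $B$, on the number of singular fibres, or on $\nu$. The condition $r(f)\ge3$ cannot be weakened in any dimension. Indeed, Calta and McMullen found infinitely many Teichm\"uller curves in genus two with quadratic trace field \cite{Cal04,McM03}. Semistable models of the $n$-fold fibre powers of these families are extremal, have fibres of the same volume, and satisfy $r(f)=2$.
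\end{remark}

We next describe the infinite collections. Given $(Y,q)$, let $Z$ be a resolution of the double cover on which $\alpha=\sqrt q$ is a holomorphic $n$-form, and let $R\subset Z$ be the preimage of $\dv(q)$. Every subvariety of $Q_{n,v}$ has a generically finite cover $N$, called a \textbf{chart}, over which the anti-invariant parts $H^n(Z,R;\QQ)^-$ form a variation of mixed Hodge structure $\HH$ (Section~\ref{sec:periods}). We say that a pure variation is of \textbf{Shimura type} if the Lie algebra of its algebraic monodromy group has only the Hodge types $(-1,1)$, $(0,0)$, $(1,-1)$.

\begin{maintheorem}[Zariski closures of extremal curves]\label{thm:C}
Suppose that extremal curves are Zariski dense in an irreducible subvariety of $Q_{n,v}$ of dimension at least two. Then it has a chart $N$ with the following properties.
\begin{enumerate}
\item The projectivized periods of $\alpha$ identify $N$ locally with an open subset of a single orbit of the algebraic monodromy group of $\HH$.
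\item The class of $\alpha$ in $\Gr^W_n\HH$ lies in a rational subvariation of Shimura type.
\item Suppose that the non-arithmetic extremal curves are already dense. Then the complex local system generated by this class has monodromy algebra $\mathfrak{so}(2,k)_\CC$, $k\ge3$, with its standard Hermitian Hodge structure. If $n$ is odd, then $k=3$.
\end{enumerate}
\end{maintheorem}

Since $\mathfrak{so}(2,3)\simeq\mathfrak{sp}_4(\RR)$, the case $k=3$ is the one realized by the curves of Calta and McMullen. Part (2) gives an obstruction to density in higher dimension.

\begin{corollary}
Let $n\ge2$. The curves attaining \eqref{eq:arakelov} for some odd $\nu$ are not Zariski dense in the moduli space of smooth hypersurfaces of any fixed degree $>n+2$ in $\PP^{n+1}$.
\end{corollary}

\begin{proof}
If $s$ generates a maximal line in $E_\nu$, then $s^2$ is proportional to $q^\nu$ by \eqref{eq:strict}. So $q$ is a square on the general fibre. Density would give a chart as in Theorem~\ref{thm:C} which dominates the moduli space and on which $\alpha\in H^{n,0}(Y)$. The monodromy algebra of $H^n_{\rm prim}(Y)$ is the full orthogonal or symplectic algebra \cite{Bea86}. Hence the subvariation in (2) contains $H^n_{\rm prim}(Y)$. But that algebra has elements of type $(-n,n)$, because $p_g(Y)\ge2$.
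\end{proof}

We do not settle \cite[Conjecture~D]{HLZ}, which predicts that extremal curves are Kobayashi geodesics, and none of our arguments depends on it.

Section~\ref{sec:cover} lifts the cyclic-cover comparison of Viehweg and Zuo \cite[Section~4]{VZ02} to relative cohomology. There we prove Theorem~\ref{thm:A} and determine the monodromy along an extremal curve. Section~\ref{sec:periods} shows that the relative periods of $\alpha$ define an immersion. In Section~\ref{sec:AS} we apply the Ax--Schanuel theorem, following the strategy of \cite{BKU24,BU} of placing all the relevant orbits in one algebraic family. Section~\ref{sec:finite} turns the resulting dimension estimate into Theorems~\ref{thm:B} and~\ref{thm:C} by a count of weights.

\section{Cyclic covers and the bicanonical line}\label{sec:cover}
In Section~\ref{sec:comparison} we attach a morphism of Higgs bundles to a pluricanonical form. It is almost flat for a nearly maximal form, which yields Theorem~\ref{thm:A} in Section~\ref{sec:proofA}. For the maximal form it lifts to a morphism of local systems, studied in Section~\ref{sec:flat}.

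\subsection{The comparison map in relative cohomology}\label{sec:comparison}
A lift of $\Gamma$ to $\mathrm{SL}_2(\RR)$ defines the uniformizing variation $\mathbb L$ of weight one on $U$. Put $\mathbb S=\Sym^n\mathbb L$.

Let $\tau:C\to B$ be a finite cover, $A$ a line bundle on $C$, and $s:A^\nu\to\tau^*E_\nu$ a nonzero map. We replace $C$ by finite covers whenever convenient. Take the $\nu$-th root of $s$ on $X\times_BC$. Resolution and semistable reduction give a semistable family $g:Z\to C$, with possibly disconnected fibres, a map $\varpi:Z\to X$ over $\tau$, and a section
\[
 \xi\in H^0(Z,\varpi^*\omega_{X/B}\otimes g^*A^{-1}),\qquad \xi^\nu=s .
\]
Let $R$ be a reduced horizontal divisor, possibly empty, on which $\xi$ vanishes. We may prescribe the generic fibre of $(Z,R)$ to be any such pair with simple normal crossings. Choose a finite set $S\supset\tau^{-1}(D)$ such that $\tau$ is unramified and $(Z,R)$ is log smooth over $C^\circ=C\setminus S$. We arrange that $R+\Pi$ has simple normal crossings, where $\Pi=g^*S$, and that all local monodromies are unipotent.

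The groups $H^n(Z_c,R_c;\QQ)$ form an admissible variation of mixed Hodge structure $\HH$ on $C^\circ$. Its Hodge types $(a,b)$ satisfy $a,b\ge0$ and $a+b\le n$. Its canonical extension $\cH$ satisfies
\[
 \Gr_F^{n-j}\cH=R^jg_*\bigl(\Omega^{n-j}_{Z/C}(\log(R+\Pi))(-R)\bigr),\qquad F^n\cH=g_*\omega_{Z/C},
\]
and the Higgs field $\theta$ is the connecting map of the exterior powers of the relative cotangent sequence; see \cite[Section~5]{SZ85} and \cite[Section~4]{FF14}. The Higgs bundle of $\tau^*\mathbb S$ is $\bigoplus_{j=0}^n\Theta^{n-2j}$, where $\Theta^2=\tau^*\Omega$, with Higgs field $d\tau$. Put $P=A\otimes\Theta^{-n}$.

\begin{lemma}\label{lem:comparison}
There are maps $u_j:P\otimes\Theta^{n-2j}\to\Gr_F^{n-j}\cH$ which form a morphism $u$ of logarithmic Higgs bundles. The map $u_0$ is given by the root form $\alpha=s^{1/\nu}$.
\end{lemma}

\begin{proof}
Put $T^j=R^jf_*\bigl(\Omega_{X/B}^{n-j}(\log f^*D)\otimes\omega_{X/B}^{-1}\bigr)$. Applying the connecting maps $T^j\to T^{j+1}\otimes\Omega$ repeatedly to $1\in T^0=\OO_B$ gives maps $v_j:\Omega^{-j}\to T^j$. Since $\xi$ vanishes on $R$, pullback followed by multiplication by $\xi$ defines
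\[
 \varpi^*\bigl(\Omega^p_X(\log f^*D)\otimes\omega_{X/B}^{-1}\bigr)\otimes g^*A
 \longrightarrow\Omega^p_Z(\log(R+\Pi))(-R).
\]
These maps respect the relative cotangent sequences through $d\tau$. They therefore induce maps $A\otimes\tau^*T^j\to\Gr_F^{n-j}\cH$ which commute with the connecting maps. Define $u_j$ by composing with $\tau^*v_j$.
\end{proof}

The trace map from $\omega_{Z/C}$ to the relative dualizing sheaf of $X\times_BC$ gives a morphism on all of $C$,
\begin{equation}\label{eq:m}
 m:g_*\omega_{Z/C}\otimes A\longrightarrow\tau^*E_2,\qquad
 \beta\otimes\ell\longmapsto\operatorname{Tr}(\beta\cdot\xi\ell).
\end{equation}
Give $E_2|_U$ the norm $\|q\|=\int_{X_b}|q|$, and let $\kappa:E_2\to\Omega^n$ be the Serre dual of $v_n$. The Cauchy--Schwarz inequality and the compatibility of trace with Serre duality give
\begin{equation}\label{eq:mprop}
 \|m(\beta\otimes\ell)\|\lesssim|\beta|\,|u_0(\ell)|,\qquad
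 \kappa\bigl(m(\beta\otimes\ell)\bigr)=\langle\beta,u_n(\ell)\rangle .
\end{equation}
Here $|\cdot|$ is the Hodge norm, and $\lesssim$ hides a constant depending only on $n$.

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
In view of \eqref{eq:arakelov}, only the implication from (1) to (3) needs proof. Fix a rational number $\epsilon>0$ and choose $\nu$ with $\mu_{\max}(E_\nu)>\lambda:=\nu(nd/2-\epsilon)$. The $\QQ$-twisted bundle $E_\nu^\vee\langle\lambda\rangle$ has a quotient of negative degree, so it is not nef. Hence some $\tau^*E_\nu$ contains a line bundle of degree greater than $\lambda\deg\tau$. After a further cover, this line bundle has the form $A^\nu$. Apply Section~\ref{sec:comparison} with $R=\varnothing$. Then $\HH$ is pure and $\deg P>-\epsilon\deg\tau$.

Let $\mathcal E$ be the Hodge bundle of type $(0,0)$ of $\Hom(\tau^*\mathbb S,\HH)$, and let $\psi=(\psi_0,\dots,\psi_n)$ be the image of a local frame under $u:P\to\mathcal E$. Enlarge $S$ so that $\psi$ has no zero on $C^\circ$. We measure one-forms and areas with the Poincar\'e metric of $U$ and its pullback. Since $\theta\psi=0$, the curvature formula for Hodge bundles reads
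\[
 i\partial\bar\partial\log|\psi|^2
 =c\,\frac{|\theta^*\psi|^2+|\sigma\psi|^2}{|\psi|^2}\,d\mathrm{Area},
\]
where $\sigma$ is the second fundamental form of $P\subset\mathcal E$ and $c>0$ is a numerical constant. By the norm estimates of \cite{Sch73}, $|\psi|$ grows at most like a power of a logarithm near $S$. Thus $\log|\psi|^2$ extends subharmonically to $C$, and integration gives
\begin{equation}\label{eq:small}
 \int_{C^\circ}\frac{|\theta^*\psi|^2+|\sigma\psi|^2}{|\psi|^2}\lesssim-\deg P<\epsilon\deg\tau .
\end{equation}

Evaluate the Higgs fields on a unit tangent vector. There are unit vectors $w_j\in\Theta^{n-2j}$ with $\theta w_j=b_jw_{j+1}$ for $j<n$, where the constants $b_j>0$ depend only on $n$. From $\theta\psi=0$ we get
\[
 \langle(\theta^*\psi)w_{j+1},\psi w_j\rangle=b_j\bigl(|\psi_{j+1}|^2-|\psi_j|^2\bigr).
\]
It follows that
\begin{equation}\label{eq:balanced}
 \left|\frac{|\psi_n|^2}{|\psi|^2}-\frac1{n+1}\right|\lesssim\frac{|\theta^*\psi|}{|\psi|}.
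\end{equation}

Give $P$ the metric induced from $\mathcal E$. Restrict the orthogonal projection $\mathcal E\to P$ to the holomorphic summand $\Theta^n\otimes R^ng_*\OO_Z$. By Serre duality, this restriction is a smooth section $\beta$ of $g_*\omega_{Z/C}\otimes A\otimes\tau^*\Omega^{-n}$. It satisfies $|\beta|\le1$ and $|\bar\partial\beta|\le|\sigma\psi|/|\psi|$. Since $|\psi_0|\le|\psi|$, formula \eqref{eq:mprop} shows that the section $q'=m(\beta)$ of $\tau^*(E_2\otimes\Omega^{-n})$ satisfies
\[
 \|q'\|\lesssim1,\qquad\|\bar\partial q'\|\lesssim\frac{|\sigma\psi|}{|\psi|},\qquad
 \kappa(q')=\frac{|\psi_n|^2}{|\psi|^2}.
\]
Let $q_\epsilon$ be the average of $q'$ over the sheets of $\tau$. It is a section of $E_2\otimes\Omega^{-n}$, smooth outside a finite subset of $U$. By \eqref{eq:small}, \eqref{eq:balanced} and convexity,
\[
 \|q_\epsilon\|\lesssim1,\qquad\int_U\|\bar\partial q_\epsilon\|^2\lesssim\epsilon,\qquad
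 \int_U\Bigl|\kappa(q_\epsilon)-\frac1{n+1}\Bigr|^2\lesssim\epsilon .
\]
As $q_\epsilon$ is bounded, its distributional derivative has no contribution from the exceptional points. Let $\epsilon\to0$. A subsequence converges weakly in $L^2_{\rm loc}(U)$ to a bounded holomorphic section $q$ with $\kappa(q)=1/(n+1)$. In particular, $q\ne0$.

Finally, let $t$ be a coordinate centred at $b\in D$. The fibre of $E_2$ at $b$ injects into $H^0(X_b,\omega_{X_b}^2)$, and $X_b$ is reduced. By Fatou's lemma on the smooth locus of $f$, the norm $\|\cdot\|$ dominates a smooth norm on $E_2$ near $b$. The Poincar\'e norm of a frame of $\Omega^{-n}$ is comparable to $|\log|t||^{-n}$. So the coefficients of $q$ are $O(|\log|t||^n)$, and $q$ extends holomorphically across $b$. \qed

\subsection{The monodromy of an extremal family}\label{sec:flat}
Let $f$ be extremal. In Section~\ref{sec:comparison} take $\nu=2$, $A=\Theta^n$ and $s=\tau^*q$, so that $P=\OO_C$. Choose the generic fibre of $(Z,R)$ to be invariant under the covering involution. For $n=1$, the splitting in the next statement is a form of M\"oller's torsion theorem \cite{Mol06b}.

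\begin{proposition}\label{prop:flat}
There is a local subsystem $\WW\simeq\tau^*\mathbb S_\CC$ of $\HH_\CC$ whose intersection with $F^n$ is spanned by $\alpha$. It maps isomorphically to a complex subvariation of $\Gr^W_n\HH$, with the Hodge structure of $\tau^*\mathbb S$.
\end{proposition}

\begin{proof}
The real variation $\mathbb K=\Hom(\tau^*\mathbb S,\HH_\RR)$ is admissible. By \cite[Theorem~4.1]{SZ85}, the Hodge spectral sequence of its logarithmic de Rham complex degenerates at $E_1$. Thus, writing $\mathcal K$ for the canonical extension,
\[
 \Gr^0_FH^0(C^\circ,\mathbb K_\CC)=
 \ker\Bigl(H^0(C,\Gr_F^0\mathcal K)\xrightarrow{\ \theta\ }H^0\bigl(C,\Gr_F^{-1}\mathcal K\otimes\Omega^1_C(\log S)\bigr)\Bigr).
\]
The right side contains $u$. So there is a flat map $\phi:\tau^*\mathbb S_\CC\to\HH_\CC$ which preserves $F$ and induces $u$. Since $F^{n+1}\cH=0$, it sends $\Theta^n$ onto the line of $\alpha$.

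Now $F^n\cap W_{n-1}=0$ and $\tau^*\mathbb S_\CC$ is irreducible. Hence the composite of $\phi$ with the projection to $\Gr^W_n\HH$ is injective. Its Hodge components have types $(a,-a)$ with $a\ge0$, and they are flat by the theorem of the fixed part. Those with $a>0$ kill $\Theta^n$, and so they vanish. Take $\WW$ to be the image of $\phi$.
\end{proof}

We recall three facts from \cite{And92}; see also \cite[Section~2]{BT}. Consider an admissible integral variation of mixed Hodge structure on a smooth connected variety. Let $G$ be the identity component of the Zariski closure of its monodromy, and let $\fg$ be the complex Lie algebra of $G$.
\begin{enumerate}
\item[(M1)] $\fg$ underlies a rational subvariation of the endomorphisms, of weights $\le0$. The quotient $\bar\fg=\Gr_0^W\fg$ is semisimple.
\item[(M2)] In a flat trivialization, the Hodge filtration moves in one orbit of $G$. In particular, $\theta$ takes values in $\Gr_F^{-1}\fg$.
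\item[(M3)] At a Hodge generic point, $G$ is a normal subgroup of the Mumford--Tate group.
\end{enumerate}
The operator which multiplies type $(a,b)$ by $a-b$ is a derivation of $\bar\fg$. It is therefore inner, and every ideal of $\bar\fg$ is bigraded.

For the rest of this section, replace $\HH$ by any rational subvariation of its anti-invariant part which contains $\alpha$. It contains $\WW$, since $\WW$ is irreducible. Fix a point of $C^\circ$, write $H$ for the complex fibre of $\HH$ there, and let $\fh$ be the monodromy algebra.

As $\Gamma$ is a lattice, $\fh$ acts on $\WW$ through a single simple ideal $\fs_1\simeq\mathfrak{sl}_2$ of $\bar\fh$. It has a standard basis $e_+,h_1,e_-$ of Hodge types $(1,-1),(0,0),(-1,1)$. Lift $\fs_1$ to a Levi subalgebra of $\fh$, and let $h\in\fh$ be the lift of $h_1$. Let $\fs_1,\dots,\fs_\rho$ be the Galois conjugates of the ideal $\fs_1$.

\begin{lemma}\label{lem:monodromy}
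\begin{enumerate}
\item The largest eigenvalue of $h$ on $H$ is $n$, and its eigenspace is $\CC\alpha$.
\item The ideal $\fs_1$ is real, $[k_\Gamma:\QQ]=\rho$, and the traces of $\Gamma$ are algebraic integers.
\item Put $r=r(f)$. After renumbering, $\fs_1,\dots,\fs_r$ have Hodge types $(1,-1)$, $(0,0)$, $(-1,1)$, and the other $\fs_i$ have type $(0,0)$. If $D\ne\varnothing$, then $r=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h_1$ has an eigenvalue $k\ge0$ on $\Gr^W_\ell H$, then $e_-^k\neq0$ there. This operator has type $(-k,k)$, so $k\le\ell\le n$. It remains to show that the complex variation $\mathbb U=\Hom_{\fs_1}(\WW,\Gr_n^W\HH_\CC)$ has rank one. A nonzero element of $\mathbb U$ is injective on both extreme Hodge lines of $\WW$. Hence $\mathbb U$ has type $(0,0)$. Its canonical extension $\mathcal U$ has degree zero, and $\Theta^n\otimes\mathcal U$ injects into $F^n\Gr^W_n\cH=F^n\cH$. On anti-invariant forms the map \eqref{eq:m} is multiplication by $2\alpha$, so it is injective. We obtain a subsheaf
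\[
 \tau^*\Omega^n\otimes\mathcal U\subset\tau^*E_2
\]
of slope $nd\deg\tau$. The Harder--Narasimhan filtration commutes with finite pullback, so \eqref{eq:strict} shows that $\mathcal U$ has rank one.

(2) A loop mapping to $\gamma\in\Gamma$ has trace $1+\tr\gamma^2$ on $\fs_1$. This is an algebraic integer, since the monodromy preserves a lattice. Distinct simple ideals of $\bar\fh$ are non-isomorphic irreducible representations, and so they have distinct characters. Thus the field of definition of $\fs_1$ is generated by these traces. It equals $k_\Gamma\subset\RR$, because the invariant trace field is unchanged in subgroups of finite index \cite[Theorem~3.3.4]{MR03}.

(3) The Hodge types of $\fs_i$ are $(0,0)$ and $\pm(a,-a)$ for some integer $a\ge0$. By Galois conjugation, the $n$-th symmetric power of the standard representation of $\fs_i$ occurs in $\Gr^W_nH$. Hence $a\le1$. The monodromy on $\fs_i$ is irreducible and preserves a Hermitian form, which is definite exactly when $a=0$. So its traces are bounded exactly when $a=0$. Boundedness of the traces means that all eigenvalues have modulus one, and this can be tested on a subgroup of finite index. Finally, a power of a parabolic element acts on every $\fs_i$ as a nontrivial unipotent, which excludes $a=0$.
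\end{proof}

\section{Relative periods of the square root}\label{sec:periods}
We now vary the pair $(Y,q)$. For curves, the result of this section is the familiar fact that relative periods give coordinates on strata of differentials. In higher dimension it follows from a logarithmic vanishing theorem.

\subsection{Root models and charts}
Let $Y$ be a canonical model and $0\ne q\in H^0(Y,2K_Y)$. Take the normalized double cover of $Y$ defined by $\sqrt q$. Resolve it equivariantly by blowups lying over a subset of codimension at least two in $Y$. We call the result $\pi:Z\to Y$ a \textbf{root model} if the union $\Delta$ of $R=\pi^{-1}(\dv q)$ and the exceptional locus is a simple normal crossing divisor. Since $Y$ has canonical singularities, $\alpha=\sqrt q$ is a holomorphic $n$-form on $Z$, and
\begin{equation}\label{eq:orders}
 \dv(\alpha)\ge\tfrac12\pi^*\dv(q).
\end{equation}

By \cite{HMX18,Kol23}, $Q_{n,v}$ is the coarse space of a Deligne--Mumford stack $\mathcal Q$ of finite type. A \textbf{chart} of an irreducible subvariety of $Q_{n,v}$ is a smooth irreducible variety $N$ with an unramified map to $\mathcal Q$ which dominates that subvariety. We require that $[q]$ have a generator $q$ over $N$, and that root models $(Z,\Delta)$ be given in a log smooth family. The groups $H^n(Z,R;\QQ)^-$ then form an admissible variation $\HH$ on $N$, and $\alpha$ is a nowhere vanishing algebraic section of $F^n\cH$. We also require the Zariski closure $G$ of the monodromy to be connected. Charts exist: spread out a root model of the generic fibre, shrink the base, and take a finite \'etale cover.

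\begin{lemma}\label{lem:restriction}
Let an extremal family define a rational map $C\dashrightarrow N$, where $C$ is a finite cover of $B$. After enlarging $C$ and $S$, the pullback of $\HH$ to $C^\circ$ satisfies Proposition~\ref{prop:flat} and Lemma~\ref{lem:monodromy}.
\end{lemma}

\begin{proof}
After enlarging $C$, the two generators of $[q]$ differ by a square. Over the generic point of $C$, choose an equivariant log resolution $Z'\to Z$ which admits a morphism $\varpi$ to $X$, and let $R'$ be the preimage of $R$. As $Y$ is the canonical model of the general fibre $X_b$, the divisor $\varpi^*\dv_{X_b}(q)$ dominates the pullback of $\dv_Y(q)$. So $\xi$ vanishes on $R'$, and Section~\ref{sec:flat} applies to $(Z',R')$. The map $Z'\setminus R'\to Z\setminus R$ is a proper birational morphism of smooth varieties. Hence $H^n(Z,R)\to H^n(Z',R')$ is injective, and it preserves $\alpha$.
\end{proof}

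The same argument shows that the map from $B$ to $Q_{n,v}$ is not constant, since $\WW$ has infinite monodromy.

\subsection{The period immersion}

\begin{proposition}\label{prop:immersion}
On a chart $N$, the map $[\alpha]$ to $\PP(H)$, defined locally by a flat trivialization with fibre $H$, is an immersion.
\end{proposition}

\begin{proof}
Let $w$ be a tangent vector at a point $(Y,q)$ with $\nabla_w\alpha\in\CC\alpha$. After rescaling $q$ by a local unit, we may assume that $\nabla_w\alpha=0$.

Write $\frac12\pi^*\dv(q)=\sum m_i\Delta_i$, and choose an effective exceptional divisor $E$ such that $-E$ is $\pi$-ample. For small rational $\epsilon>0$, the divisor
\[
 L=(1+\epsilon)\sum m_i\Delta_i-\epsilon E
\]
is ample, and $\lceil L\rceil$ is effective with support $R$. Consider the complexes
\[
 \mathcal K_0^\bullet=\Omega_Z^\bullet(\log R)(-\lceil L\rceil)\ \subset\
 \mathcal K^\bullet=\Omega_Z^\bullet(\log\Delta)(-\lceil L\rceil).
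\]
The first computes $H^*(Z,R;\CC)$, because every coefficient of $\lceil L\rceil$ along $R$ is positive. By \eqref{eq:orders}, $\alpha$ is a section of $\mathcal K_0^n$. For the second we use the logarithmic Akizuki--Nakano theorem of Esnault and Viehweg, in the form Serre dual to \cite[Theorem~2.1.1]{AMPW}. It states that, for an ample $\QQ$-divisor $L$ whose fractional part is supported on $\Delta$,
\[
 H^j\bigl(Z,\Omega^p_Z(\log\Delta)(-\lceil L\rceil)\bigr)=0\qquad(p+j<n).
\]
Thus the quotient complex $\mathcal K^{\le n-2}$ has no hypercohomology in degree $n-1$. Consequently the map
\begin{equation}\label{eq:inj}
 H^n(Z,\mathcal K^{\ge n-1})\longrightarrow H^n(Z,\mathcal K^\bullet)
\end{equation}
is injective.

On an affine cover of $Z$, choose lifts $V_a$ of $w$ which are tangent to the family of divisors $\Delta$. The class $\nabla_w\alpha$ is represented by the \v Cech cocycle
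\[
 \bigl(\mathcal L_{V_a}\alpha,\ (V_a-V_b)\lrcorner\,\alpha\bigr)
\]
of $\mathcal K_0^{\ge n-1}$, where $\mathcal L$ is the Lie derivative. By \eqref{eq:inj}, there are local sections $\beta_a$ of $\mathcal K^{n-1}$ with
\[
 \beta_a-\beta_b=(V_a-V_b)\lrcorner\,\alpha,\qquad d\beta_a=\mathcal L_{V_a}\alpha .
\]
Write $\beta_a=V'_a\lrcorner\,\alpha$, with $V_a'$ a rational vector field on $Z$. The fields $V_a-V_a'$ glue to a rational lift $V$ of $w$ which is regular outside $\Delta$ and satisfies $\mathcal L_V\alpha=0$. After averaging under the involution, $V$ descends to a rational lift of $w$ along $Y$ which preserves $q$.

Let $\Delta_i$ be a non-exceptional component, with ramification index $e\in\{1,2\}$ over $Y$. Then $m_i$ is an integer, $\alpha$ has order $m_i+e-1$ along $\Delta_i$, and $\lceil L\rceil$ has coefficient $m_i+1$. As a logarithmic vector field, $V$ therefore has a pole of order at most $e-1$ along $\Delta_i$. On $Y$ its pole order is an integer not exceeding $(e-1)/e$, so there is no pole. Hence $V$ is regular in codimension one on $Y$, and everywhere by normality. It trivializes the first-order deformation of $(Y,q)$ in the direction $w$. Since $N\to\mathcal Q$ is unramified, $w=0$.
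\end{proof}

\section{Dense collections of extremal curves}\label{sec:AS}
Along an extremal curve, the Hodge filtration and the line $[\alpha]$ move in a small algebraic variety. We show that this can happen on a dense collection of curves only when the dimensions are as expected.

\subsection{A consequence of the Ax--Schanuel theorem}
Let $T$ be a smooth irreducible variety carrying an admissible integral variation of mixed Hodge structure. Write $H$ for its fibre at a base point and $G_T$ for its connected monodromy group. The parallel transports $\cH_t\to H$ have as Zariski closure an algebraic principal bundle $\mathcal P\to T$, whose structure group has identity component $G_T$. We use the following case of the Ax--Schanuel theorem of Bakker and Tsimerman \cite[Theorem~1.3]{BT}, which is closely related to that of \cite{BCFN}.

\begin{quote}
If an irreducible germ of analytic curve $c$ is Zariski dense in $T$, then the Zariski closure of its horizontal lift to $\mathcal P$ has dimension at least $\dim G_T+1$.
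\end{quote}

\begin{lemma}\label{lem:AS}
Let $\Phi$ be an algebraic section of a product of flag bundles of $\cH$. Suppose that, in a flat trivialization, $\Phi$ maps such a germ $c$ into a closed algebraic subset $O$. Then
\[
 \dim G_T\Phi(t)\le\dim T+\dim O-1\qquad\text{for all }t\in T.
\]
\end{lemma}

\begin{proof}
The Zariski closure of the lift is irreducible and dominates $T$. Its fibre over $t$ lies in $\{\iota\in\mathcal P_t:\iota\Phi(t)\in O\}$, which has dimension at most $\dim G_T-\dim G_T\Phi(t)+\dim O$. This proves the inequality for general $t$. Orbit dimensions can only drop at the other points.
\end{proof}

\subsection{The stabilizer of the period line}
Let $N$ be a chart with a Zariski dense collection of curves lying over extremal curves. Apply Lemma~\ref{lem:restriction} to each of them. A \textbf{marked point} is one of these curves together with a smooth point $x$ on it, over which the map from $C^\circ$ is a local isomorphism at some point. Marked points are Zariski dense in $N$.

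At a marked point, let $G'\subset G$ be the connected monodromy group of the curve, with Lie algebra $\fh\subset\fg$. Let $h\in\fh$ be as in Section~\ref{sec:flat}, and write $\fg_j$ for the $j$-eigenspace of $\operatorname{ad}h$. If $\fg_\alpha$ denotes the stabilizer of the line $[\alpha(x)]$, then Lemma~\ref{lem:monodromy}(1) gives
\begin{equation}\label{eq:parabolic}
 \bigoplus_{j\ge0}\fg_j\subset\fg_\alpha .
\end{equation}

\begin{proposition}\label{prop:typical}
After shrinking $N$, the map $[\alpha]$ is a local isomorphism to a single orbit of $G$ in $\PP(H)$. Moreover, at some marked point,
\begin{equation}\label{eq:key}
 \fg_\alpha\subset\fh+F^0\fg .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a single orbit.}
By the theorems of Levi--Malcev and Kostant, $\fg$ contains only finitely many $G$-conjugacy classes of $\mathfrak{sl}_2$-triples. At a marked point, $[\alpha]$ is determined by $h$. So these lines lie in finitely many $G$-orbits. The locus in $N$ where $[\alpha]$ lies in a given orbit is constructible, because $\mathcal P$ is algebraic. One of these loci is dense, and we shrink $N$ so that $[\alpha]$ stays in one orbit. Proposition~\ref{prop:immersion} gives
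\begin{equation}\label{eq:upper}
 \dim N\le\dim G[\alpha].
\end{equation}

\emph{Step 2: normal subgroups.}
Consider the ideals $\fn\subset\fg$ which underlie rational subvariations. There are countably many. Call $\fn$ \emph{small} if $\fn+\fg_\alpha\ne\fg$. By Step~1, this condition does not depend on the point of $N$. We claim that a nonzero tangent vector $w$ to the curve at a marked point satisfies
\begin{equation}\label{eq:notsmall}
 \theta(w)\notin\Gr_F^{-1}\fn\qquad\text{for every small }\fn .
\end{equation}
Suppose that $\theta(w)\in\Gr_F^{-1}\fn$. By (M2) and the exactness of $\Gr_F$ on mixed Hodge structures, $\theta(w)\in\Gr_F^{-1}(\fn\cap\fh)$. Since $\theta(w)\alpha\ne0$, the ideal $\fn\cap\fh$ acts nontrivially on $\WW$. Its image in $\bar\fh$ therefore contains $\fs_1$. The lift of $\fs_1$ then has solvable image in $\fh/(\fn\cap\fh)$, so it is contained in $\fn$. By \eqref{eq:parabolic},
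\[
 \fg=\fg_0+[h,\fg]\subset\fg_\alpha+\fn .
\]
Thus $\fn$ is not small, and the claim follows.

\emph{Step 3: an algebraic family of orbits.}
Let $\Phi=(F^\bullet,[\alpha])$, a section of the bundle $\mathrm{Fl}(\cH)\times_N\PP(\cH)$. At a marked point $x$, put
\[
 O=\overline{G'\Phi(x)},\qquad\Lambda=G'[\alpha(x)].
\]
The orbit $\Lambda$ is a rational normal curve of degree $n$. Along the extremal curve, $F^\bullet$ moves in a $G'$-orbit, and $[\alpha]$ is the intersection of $F^n$ with the $G'$-stable subspace $\WW_x$. So $\Phi$ maps the germ of the extremal curve into $O$.

By (M1), $\fh$ has a basis of nilpotent endomorphisms $X_1,\dots,X_l$. The variety $O$ is the closure of the image of the map $(t_i)\mapsto\prod\exp(t_iX_i)\Phi(x)$. In Pl\"ucker coordinates this map is polynomial, of degree bounded in terms of $\dim H$. Hence the varieties $O$ have bounded degree, and so have finitely many Hilbert polynomials. The quadruples $z=(x,[w],O,\Lambda)$ attached to marked points thus lie in a scheme of finite type over $N$, built from $\PP(T_N)$ and relative Hilbert schemes.

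Let $\mathcal Z$ be an irreducible component of their Zariski closure which dominates $N$. The marked quadruples in $\mathcal Z$ are dense in it, and $\dim O$ is constant on $\mathcal Z$. On a dense open subset of $\mathcal Z$, the curve $\Lambda$ is smooth, $O$ projects into $\Lambda$, and $d[\alpha](w)$ is tangent to $\Lambda$.

Let $\Phi_x$ be the germ of map obtained from $\Phi$ by flat trivialization at $x$, and let $I_O$ be the ideal of $O$. The germ $\Phi_x^{-1}(O)$ has positive dimension if and only if
\[
 \dim_\CC\OO_{N,x}/(\fm_x^k+\Phi_x^*I_O)\ge k\qquad\text{for all }k\ge1 .
\]
The jets of $\Phi_x$ depend algebraically on $x$, so these conditions are Zariski closed. They hold at the marked quadruples, and therefore on all of $\mathcal Z$.

Take a very general $z\in\mathcal Z$. By Proposition~\ref{prop:immersion}, $[\alpha]$ embeds the reduced germ $c=\Phi_x^{-1}(O)$ into $\Lambda$. So $c$ is a smooth curve germ tangent to $w$. The point $x$ is Hodge generic. Also \eqref{eq:notsmall} holds at $z$, because it is a countable intersection of nonempty open conditions on $\mathcal Z$.

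\emph{Step 4: the germ $c$ is Zariski dense.}
Let $T$ be the smooth locus of the Zariski closure of $c$. A very general point of $c$ lies in $T$ and is Hodge generic in $N$, and the tangent to $c$ there still satisfies \eqref{eq:notsmall}. Such a point is also Hodge generic in $T$. By (M3), $G_T$ is normal in its Mumford--Tate group, which contains $G$. Thus the Lie algebra of $G_T$ is one of the ideals considered in Step~2. By (M2) and \eqref{eq:notsmall}, it is not small. Apply Lemma~\ref{lem:AS} to $[\alpha]$ and $\Lambda$. Together with \eqref{eq:upper}, this gives
\[
 \dim N\le\dim G[\alpha]=\dim G_T[\alpha]\le\dim T .
\]
So $c$ is Zariski dense in $N$ and $\dim N=\dim G[\alpha]$. This proves the first assertion.

\emph{Step 5: comparison of stabilizers.}
Now apply Lemma~\ref{lem:AS} on $N$ to $\Phi$ and $O$, and evaluate at a marked point whose quadruple lies in $\mathcal Z$. Since $\dim G'[\alpha]=1$, we obtain
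\[
 \dim G\Phi-\dim G[\alpha]\le\dim G'\Phi-\dim G'[\alpha].
\]
The two sides are the dimensions of the orbits of $F^\bullet$ under the stabilizers of $[\alpha]$ in $G$ and in $G'$. The second orbit is contained in the first, so their tangent spaces agree. As the stabilizer of $F^\bullet$ in $\fg$ is $F^0\fg$, this proves \eqref{eq:key}.
\end{proof}

\section{Finiteness and the structure of Zariski closures}\label{sec:finite}
We keep the notation of Section~\ref{sec:AS}, assume that $\dim N\ge2$, and fix a marked point satisfying \eqref{eq:key}. That inclusion singles out $\fs_1$, whereas the Galois group permutes all the $\fs_i$. Comparing the two facts bounds $r$.

\subsection{The weight count and the proof of Theorem~\ref{thm:B}}
Put $\fm=\Gr^W(\fg/\fh)$. This is a bigraded representation of $\bar\fh$, defined over $\QQ$, with Hodge types $(a,b)$ satisfying $a+b\le0$. On $\bar\fh$, the operator $a-b$ is the adjoint action of an element
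\[
 \eta=h_1+\dots+h_r+\eta'.
\]
Here $h_i\in\fs_i$ is the semisimple element of an $\mathfrak{sl}_2$-triple, and $\eta'$ commutes with every $\fs_i$. On $\fm$, the operator $(a-b)-\eta$ is semisimple and commutes with $\bar\fh$. So $\fm$ is a direct sum of irreducible bigraded submodules $M$, on each of which both $a+b$ and $(a-b)-\eta$ are constant. Let $k_i(M)$ be the highest weight of $\fs_i$ on $M$.

\begin{lemma}\label{lem:weights}
If $k_1(M)$ is even, the kernel of $h_1$ in $M$ has Hodge type $(0,0)$. If $k_1(M)$ is odd, the $1$-eigenspace of $h_1$ has Hodge types among $(0,0)$, $(1,-1)$, $(0,-1)$. Consequently
\begin{equation}\label{eq:count}
 k_2(M)+\dots+k_r(M)\le
 \begin{cases}0,&k_1(M)\text{ even},\\ 1,&k_1(M)\text{ odd}.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take a nonzero vector of $\fm$ of type $(a,b)$ on which $h_1$ has eigenvalue $j$. It lifts to an eigenvector of $h$ in $W_{a+b}(\fg/\fh)$. If $j\ge0$, this lift lies in $F^0$ by \eqref{eq:parabolic} and \eqref{eq:key}, so $a\ge0$. Since $\fs_1$ is real, complex conjugation sends $h_1$ to $-h_1$. Hence $j\le0$ implies $b\ge0$.

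For $j=0$, these inequalities and $a+b\le0$ force $a=b=0$. For $j=1$, the operator $e_-$ produces a nonzero vector with eigenvalue $-1$ and type $(a-1,b+1)$. So $a\ge0$ and $b\ge-1$, which gives the stated list.

On any eigenspace of $h_1$ in $M$, the largest and smallest values of $a$ differ by at least $k_2(M)+\dots+k_r(M)$, by the formula for $\eta$. This proves \eqref{eq:count}.
\end{proof}

\begin{proposition}\label{prop:two}
The extremal family through the chosen marked point has $r\le2$. If $r=2$, then $k_1(M)=k_2(M)\le1$ for every $M$.
\end{proposition}

\begin{proof}
Put $K_i=\sum_Mk_i(M)\dim M$. Since $\fm$ is defined over $\QQ$ and the $\fs_i$ are Galois conjugate, all the $K_i$ are equal. If $K_1=0$, then $\fg=\fh+\fg_0$. By \eqref{eq:parabolic} this would give $\dim N=\dim G[\alpha]=\dim G'[\alpha]=1$, which is excluded. So $K_1>0$.

The right side of \eqref{eq:count} is at most $k_1(M)$. Multiplying by $\dim M$ and summing over $M$ yields
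\[
 (r-1)K_1=K_2+\dots+K_r\le K_1 .
\]
Thus $r\le2$. If $r=2$, every inequality used is an equality, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that infinitely many extremal curves in $Q_{n,v}$ come from families with $r\ge3$. Since $Q_{n,v}$ is of finite type, the Zariski closure of their union has an irreducible component of dimension at least two. The curves contained in this component are dense in it. Choose a chart $N$, and take as the dense collection the curves of $N$ lying over them. Propositions~\ref{prop:typical} and~\ref{prop:two} show that one of the families has $r\le2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Part (1) is contained in Proposition~\ref{prop:typical}. Write $\alpha_0$ for the class of $\alpha$ in $\Gr^W_nH$.

\emph{Proof of (2).}
By (1) and Griffiths transversality, $\fg\alpha\subset F^{n-1}H$. We use Deligne's bigradings $I^{a,b}$, in which $\alpha\in I^{n,0}H$. An element of $I^{a,b}\fg$ with $a\le-2$ sends $\alpha$ into $I^{n+a,b}H\cap F^{n-1}H=0$. By \eqref{eq:key}, it lies in $\fh+F^0\fg$. Therefore $\bar\fg^{a,-a}\subset\bar\fh$ for all $a\le-2$.

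Such elements commute with $h_1$. On each eigenspace of $h_1$ in each $M$, the first Hodge index takes at most two consecutive values, by Lemma~\ref{lem:weights}. So these elements lie in the kernel $\mathfrak k$ of the action of $\bar\fh$ on $\bar\fg/\bar\fh$. Since $\bar\fh$ has an invariant complement in $\bar\fg$, the kernel $\mathfrak k$ is an ideal of $\bar\fg$.

Let $\fa$ be a simple ideal of $\bar\fg$ which has a Hodge type $(a,-a)$ with $|a|\ge2$. Its Hodge types are symmetric, by the Killing form. So $\fa$ meets $\mathfrak k$, and hence $\fa\subset\mathfrak k\subset\bar\fh$. By Lemma~\ref{lem:monodromy}(3), $\fa$ is not one of the $\fs_i$. Its Galois conjugates are therefore simple ideals of $\bar\fh$ different from $\fs_1$, and they kill $\alpha_0$. Let $\mathfrak b$ be the sum of all such $\fa$ and their conjugates. It is a rational bigraded ideal of $\bar\fg$. The part of $\Gr^W_n\HH$ killed by $\mathfrak b$ is a rational subvariation containing $\alpha_0$. Its monodromy algebra is a quotient of $\bar\fg/\mathfrak b$, so it is of Shimura type.

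\emph{Proof of (3).}
Take the non-arithmetic curves as the dense collection. At the resulting marked point we have $r=2$, and $k_1(M)=k_2(M)\le1$ for all $M$. The value $1$ occurs because $K_1>0$, and by Lemma~\ref{lem:weights} it occurs only in weight zero.

For $i=1,2$, the largest eigenvalue of $h_i$ on $\bar\fg$ is thus $2$, with multiplicity one. It follows that $\fs_i$ lies in a single simple ideal of $\bar\fg$, where it is the $\mathfrak{sl}_2$ of a long root. Let $\fa$ be the simple ideal containing $\fs_1$. It contains the $(\pm1)$-eigenspaces of $h_1$, on which $\fs_2$ acts nontrivially. Hence $\fs_2\subset\fa$. The other simple ideals commute with $h_1$, so they kill $\alpha_0$ by Lemma~\ref{lem:monodromy}(1). Thus $\fa$ is the monodromy algebra of the local system generated by $\alpha_0$.

On the $1$-eigenspace of $h_1$ in $\fa$, the operator $a-b$ takes only the values $0$ and $2$. The derivation $(a-b)-\operatorname{ad}(h_1+h_2)$ commutes with $\fs_1$ and $\fs_2$, and $h_2$ takes both values $\pm1$ on each of its eigenspaces there. So this derivation vanishes on the $(\pm1)$-eigenspaces of $h_1$. These form the odd part of a $\mathbb Z/2$-grading of the simple algebra $\fa$, and so they generate $\fa$. Hence the Hodge grading of $\fa$ is defined by $h_1+h_2$, the sum of the coroots of two strongly orthogonal long roots. This means that $\fa$ is Hermitian of tube type and rank two. By the classification of such algebras, $\fa=\mathfrak{so}(2,k)_\CC$ for some $k\ge3$.

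Finally, the $\fs_1$-module generated by $\alpha_0$ is stable under complex conjugation, because $\fs_1$ is real and this module occurs only once. The polarization is therefore nondegenerate on it. The centralizer $\fs_2\oplus\mathfrak{so}_{k-2}$ of $\fs_1$ acts on it by scalars and preserves the polarization, so it acts trivially. In the standard coordinates for $\mathfrak{so}_{k+2}$, the weight of $\alpha_0$ is thus $(n/2,n/2,0,\dots,0)$. For $k\ge4$ at least one zero occurs, and this is an integral weight only when $n$ is even. \qed

\end{document}
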